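\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\YYY}{\mathscr{Y}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\valbar}{\overline{\val}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\av}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

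\begin{document}

\title[Small points on degenerate abelian varieties]
{A short proof of Yamaki's theorem on small points
of abelian varieties with degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaki proved that a subvariety of an abelian variety over a function field
cannot have dense small points if, modulo its stabilizer, its dimension exceeds
that of its abelian part at some place. We give a short proof, valid in every
characteristic and every transcendence degree. It uses neither semistable
alterations nor Gubler's polytopal description of canonical measures. They are
replaced by a computation of Fourier coefficients on a real torus and by
Abhyankar's inequality at a single point.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation and statements}

Let $K$ be a function field over an algebraically closed field, $A$ an abelian
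variety over $\Kbar$, and $\hat h_L$ the canonical height attached to an even
ample line bundle $L$. A subvariety $X\subset A$ has \emph{dense small points}
if the set $\{x\in X(\Kbar)\mid \hat h_L(x)\le\epsilon\}$ is Zariski dense in
$X$ for every $\epsilon>0$. The Bogomolov conjecture describes the subvarieties
with this property. It was proved over number fields by Ullmo \cite{ullmo} and
Zhang \cite{zhang}. Over function fields, Gubler \cite{gubler2} proved it when
$A$ is totally degenerate at some place.

To treat partial degeneration, Yamaki attached to $X$ and a place $v$ an integer
$b(X_v)$, the dimension of the abelian part of $X$ at $v$; the definition is
recalled in \S\ref{mumford}. Let $G_X$ be the stabilizer of $X$, and let $X/G_X$
be the image of $X$ in $A/G_X$. The main theorem of \cite{yamaki1} reads as
follows.

\begin{Theorem}[{\cite[Theorem 5.3]{yamaki1}}]\label{main}
If $\dim(X/G_X)>b((X/G_X)_v)$ at some place $v$ of $\Kbar$, then $X$ does not
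have dense small points.
\end{Theorem}

The purpose of this note is to prove Theorem~\ref{main} more simply. The
argument gives a stronger statement at no extra cost.

\begin{Theorem}\label{strong}
Suppose that $X\subset A$ has finite stabilizer and dense small points. Then, at
every place $v$, the abelian subvariety generated by $X-X$ has torus rank $0$,
and $b(X_v)\ge\dim X$.
\end{Theorem}

Only the proof is new here. Theorem~\ref{strong} is a form of Yamaki's later
theorem on tropical triviality \cite[Theorem 6.2]{yamaki2}.

The proofs in \cite{yamaki1,yamaki2} are the closest to ours. Both rest on the
main results of \cite{gubler3}, where de Jong's alterations are used to write a
canonical measure as a sum of Lebesgue measures on simplices of a skeleton. Both
then compare the strata that contribute to two such sums. The geometric
Bogomolov conjecture has since been proved in full, but in arbitrary
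characteristic the degenerate case still passes through this analysis. Xie and
Yuan \cite{XY} start from Yamaki's reduction to the case of good reduction, and
Lin, Lu and Yap \cite[\S5]{LLY} extend the arguments of Gubler and Yamaki to
general valued fields. The different proofs of Gao and Habegger \cite{GH} and of
Cantat, Gao, Habegger and Xie \cite{CGHX} use the Betti map and are confined to
characteristic $0$.

\subsection{Ideas}

We first recall the method of Ullmo and Zhang. If $X$ has finite stabilizer and
$N$ is large, the difference homomorphism
\[
\alpha:A^N\to A^{N-1},\qquad
(x_1,\dots,x_N)\mapsto(x_2-x_1,\dots,x_N-x_{N-1})
\]
is generically finite on $X^N$. If $X$ has dense small points, equidistribution
shows that $\alpha$ sends the canonical measure of $X^N$ to that of
$\alpha(X^N)$. One then looks for a contradiction along the diagonal, which
$\alpha$ contracts. This last step is the one that requires a local description
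of the measures.

We keep $\alpha$ and equidistribution, as well as Gubler's idea of projecting
measures to the real torus $\RR^n/\Lambda$, where $n=n(A)$ is the torus rank at
$v$. In place of the local study we compare torus ranks. Let $Z\subset A$ have
dense small points and satisfy $Z+\dots+Z=A$, and let $\phi:A\to A'$ be a
homomorphism that is generically finite on $Z$.

A convolution power of the tropical canonical measure of $Z$ is the Haar
measure. Taking Fourier coefficients, we see that this measure is itself the
Haar measure. So the support of the canonical measure of $Z$ contains a point
$z$ whose tropical coordinates are as irrational as possible. For a pointwise
version $\beta$ of Yamaki's invariant $b$, we show that
\[
\dim Z-n(A')\le\beta(\phi(z))\le\beta(z)\le\dim Z-n(A).
\]
The first inequality is a closed condition that holds at every stage of Tate's
limit, the second is functoriality, and the third is Abhyankar's inequality.
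Hence $n(A)\le n(A')$. For the difference homomorphism this says
$Nn\le(N-1)n$, that is, $n=0$.

Several of these ingredients have precedents. Iterated sums of a subvariety are
used for the Bogomolov conjecture in \cite{yamaki3,XY}, and Fourier coefficients
of limits of Galois orbits appear in Bilu's work on tori \cite{bilu}.
Lemma~\ref{convolution} is a relative of Chambert-Loir's formula for products
\cite[\S2.8]{CL}. Proposition~\ref{support} is a coarse form of what Gubler's
description gives, and the case $X=A$ of Proposition~\ref{haar} is contained in
\cite[Corollary 7.3]{gubler3}. We prove all three directly.

\subsection{Organization}

In \S\ref{prelim} we state the standard results that we use. We bound $\beta$ in
\S\ref{abelianpart}, compute the Fourier coefficients in \S\ref{sums}, and prove
the theorems in \S\ref{conclusions}. No result of \cite{yamaki1} or
\cite{yamaki2} is used.

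\subsection{Conventions and terminology}

The field $K$ is the function field of a normal projective variety
$\mathfrak B$ over an algebraically closed field of any characteristic. Heights
are taken with respect to a fixed ample class on $\mathfrak B$. A \emph{place}
of $\Kbar$ is an absolute value extending $e^{-\operatorname{ord}_D}$ for some
prime divisor $D$ of $\mathfrak B$.

We fix a place $v$ throughout and let $\KK$ be the completion of $\Kbar$ at $v$.
It is algebraically closed, and its additive value group is $\QQ$. Abelian
varieties and their homomorphisms are defined over $\Kbar$, and subvarieties are
closed and irreducible. We write $X_v$ for the Berkovich space of $X$ over
$\KK$, and $\HHH(x)$ for the completed residue field of $x\in X_v$. A tilde
denotes a residue field or a special fiber, and $\red$ denotes a reduction map.
For a point $\xi$ of a special fiber, $\dim\xi$ is the dimension of its closure,
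which is the transcendence degree of its residue field over $\tilde\KK$.

\section{Preliminaries}\label{prelim}

\subsection{Small points}\label{small}

Let $\phi:A\to A'$ be a homomorphism, and let $L$ and $L'$ be even ample line
bundles on $A$ and $A'$. For large $C$ the bundle
$L^{\otimes C}\otimes\phi^*L'^{-1}$ is ample, so
$\hat h_{L'}\circ\phi\le C\hat h_L$. Having dense small points is therefore
independent of $L$ and passes to images under homomorphisms. It passes to
products because $\hat h_{L\boxtimes L'}(x,y)=\hat h_L(x)+\hat h_{L'}(y)$, and
hence to sums $X+Y$ of subvarieties of $A$.

\subsection{Raynaud extension}\label{raynaud}

The following facts are found in \cite[\S1]{BL} and \cite[\S4]{gubler3}. There
is an exact sequence of analytic groups
\[
1\longrightarrow(\mathbb G_m^n)^{\mathrm{an}}\longrightarrow E
\overset{q}{\longrightarrow}B\longrightarrow0,
\]
where $B$ is an abelian variety over $\KK$ with a formal abelian scheme $\BBB$
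as model. We have $A_v=E/M$ for a discrete subgroup $M\subset E(\KK)$, and the
quotient map $p:E\to A_v$ is a local isomorphism. The integer $n=n(A)$ is the
\emph{torus rank}; it is additive in products. A homomorphism $A\to A'$ lifts to
a homomorphism $E\to E'$ lying over a homomorphism $\BBB\to\BBB'$.

There is a continuous map $\val:E\to\RR^n$, and $E$ is covered by analytic
domains on which $\val=(-\log|t_1|,\dots,-\log|t_n|)$ for invertible functions
$t_i$. This map is a homomorphism on $E(\KK)$ and takes $M$ isomorphically onto
a lattice $\Lambda\subset\RR^n$. It induces $\valbar:A_v\to\RR^n/\Lambda$.

\subsection{Mumford models}\label{mumford}

A $\Lambda$-periodic rational polytopal decomposition of $\RR^n$ gives formal
models $\EEE$ of $E$ and $\AAA=\EEE/M$ of $A_v$, called \emph{Mumford models}.
We use two properties of this construction.
\begin{itemize}
\item[(M1)] The map $p$ extends to a local isomorphism $\EEE\to\AAA$, the map
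$q$ extends to $\EEE\to\BBB$, and the fibers of
$\tilde q:\tilde\EEE\to\tilde\BBB$ have dimension $n$.
\item[(M2)] Every ample line bundle on $A$ has a positive power that extends to
a line bundle $\LLL$ on some Mumford model $\AAA$, with $\LLL$ nef on
$\tilde\AAA$.
\end{itemize}
For (M1) see \cite[4.7--4.9]{gubler3}. The bundle in (M2) is the one that
Mumford's construction attaches to a convex piecewise linear function; see
\cite[Chapter III]{FC}, or \cite[\S\S8.2--8.3]{BGJK} and \cite[\S4]{GS} for the
present language. On each abelian variety we fix an even ample line bundle $L$
that has such an extension $\LLL$.

Let $\XXX$ be the closure of $X_v$ in a Mumford model, and let $\YYY$ be a
quasicompact open part of $p^{-1}(\XXX)$ that maps onto $\XXX$. Yamaki's
definition is
\[
b(X_v):=\dim\tilde q(\tilde\YYY).
\]
Our arguments apply to every choice of the model and of $\YYY$.

\subsection{Chambert-Loir measures}\label{measures}

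Let $X\subset A$ have dimension $d$. A semipositive metric $\|\cdot\|$ on $L$
defines a positive Radon measure $c_1(L|_X,\|\cdot\|)^{\wedge d}$ on $X_v$, of
mass $\deg_LX$. These measures satisfy the projection formula, and they converge
weakly when the metrics converge uniformly. For the metric $\|\cdot\|_\LLL$ of
the model $\LLL$, the measure is by construction carried by finitely many points
$x$ with $\dim\red_\AAA(x)=d$. These points reduce to generic points of the
special fiber of the closure of $X_v$ in $\AAA$. See \cite{CL} and
\cite[2.6 and Proposition 3.8]{gubler3}.

A rigidification of $L$ identifies $[m]^*L$ with $L^{\otimes m^2}$. The
semipositive metrics
\[
\|\cdot\|_m:=([m]^*\|\cdot\|_\LLL)^{1/m^2}
\]
converge uniformly to the canonical metric $\|\cdot\|_{\mathrm{can}}$ as
$m\to\infty$ \cite[Example 3.7]{gubler3}. The \emph{canonical measure} of $X$ is
the probability measure
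\[
\mu_X:=\frac1{\deg_LX}\,c_1(L|_X,\|\cdot\|_{\mathrm{can}})^{\wedge d}.
\]

\subsection{Equidistribution}

Let $K'$ be a finite extension of $K$ over which $A$, $L$ and $X$ are defined.
For $x\in X(\Kbar)$, let $O(x)$ be its orbit under
$\operatorname{Aut}(\Kbar/K')$, and let $\av f(x)$ be the mean of a function $f$
over $O(x)$.

\begin{Theorem}[{\cite[Theorem 1.1]{gubler4}}]\label{equi}
Suppose that $X$ has dense small points. For every continuous $f:X_v\to\CC$ and
every $\eta>0$, there are $\epsilon>0$ and a dense open subset $U\subset X$ such
that
\[
\Bigl|\av f(x)-\int f\,d\mu_X\Bigr|\le\eta
\quad\text{for all $x\in U(\Kbar)$ with $\hat h_L(x)\le\epsilon$.}
\]
\end{Theorem}

This is the function field version of the theorem of Szpiro--Ullmo--Zhang and
Yuan. It is stated in \cite{gubler4} for generic nets whose heights tend to the
normalized height of $X$, which is $0$ here \cite[Corollary 4.4]{gubler2}. The
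form above follows, since one counterexample for each pair $(U,\epsilon)$ would
give such a net.

\section{The abelian part of a point}\label{abelianpart}

\subsection{Definition and upper bounds}

\begin{Definition}
For $x\in A_v$, choose $e\in E$ with $p(e)=x$ and put
\[
\beta(x):=\dim\red_\BBB(q(e)).
\]
\end{Definition}

Changing $e$ translates $\red_\BBB(q(e))$ by a $\tilde\KK$-point of
$\tilde\BBB$, so $\beta(x)$ is well defined. We call a point of $\RR^n/\Lambda$
\emph{irrational} if it has a representative $(u_1,\dots,u_n)$ such that
$1,u_1,\dots,u_n$ are linearly independent over $\QQ$.

\begin{Lemma}\label{beta}
Let $X\subset A$ be a subvariety and let $x\in X_v$.
\begin{enumerate}
\item We have $\beta(\phi(x))\le\beta(x)$ for every homomorphism $\phi:A\to A'$.
\item We have $\beta(x)\le b(X_v)$.
\item If $\valbar(x)$ is irrational, then $\beta(x)\le\dim X-n(A)$.
\end{enumerate}
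\end{Lemma}

\begin{proof}
(1) The morphism $\tilde\BBB\to\tilde\BBB'$ sends a point that computes
$\beta(x)$ to one that computes $\beta(\phi(x))$.

(2) Since $\YYY$ maps onto $\XXX$ and $\AAA=\EEE/M$, some lift $e$ of $x$
reduces into $\tilde\YYY$. Then $\red_\BBB(q(e))$ lies in the constructible set
$\tilde q(\tilde\YYY)$.

(3) The field $F:=\HHH(x)$ is the completion of an extension of $\KK$ of
transcendence degree at most $\dim X$. Let $\Gamma_F\subset\RR$ be its value
group. Completion changes neither the residue field nor the value group, so
Abhyankar's inequality \cite[VI, \S10.3]{bourbaki} gives
\[
\trdeg(\tilde F/\tilde\KK)+\dim_\QQ\bigl((\Gamma_F/\QQ)\otimes\QQ\bigr)
\le\dim X.
\]
Choose the lift $e$ so that $\val(e)=(u_1,\dots,u_n)$ is a representative as
above. We have $\HHH(e)=F$, because $p$ is a local isomorphism. The residue
field of $\red_\BBB(q(e))$ embeds in $\tilde F$, so the first term is at least
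$\beta(x)$. Each $u_i=-\log|t_i(e)|$ lies in $\Gamma_F$, so the second term is
at least $n$.
\end{proof}

\subsection{A lower bound on the support of the canonical measure}

\begin{Proposition}\label{support}
For every subvariety $X\subset A$ and every $x\in\supp\mu_X$, we have
$\beta(x)\ge\dim X-n(A)$.
\end{Proposition}

\begin{proof}
Put $d:=\dim X$ and $S:=\{x\in A_v\mid\beta(x)\ge d-n\}$. We first check that
$S$ is closed. Let $x=p(e)\notin S$, and let $V$ be the closure of
$\red_\BBB(q(e))$. The preimage of a closed set under a reduction map is open,
and $p$ is an open map. Hence $p(q^{-1}(\red_\BBB^{-1}V))$ is an open
neighborhood of $x$, and on it $\beta\le\dim V<d-n$.

Next, $S$ contains every point $y=p(e)$ with $\dim\red_\AAA(y)=d$. Indeed, by
(M1) the point $\red_\EEE(e)$ has dimension $d$, and its image $\red_\BBB(q(e))$
under $\tilde q$ has dimension at least $d-n$.

Now put $\mu_m:=c_1(L|_X,\|\cdot\|_m)^{\wedge d}$. By the projection formula,
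$[m]_*\mu_m$ is a multiple of $c_1(L|_{[m]X},\|\cdot\|_\LLL)^{\wedge d}$, which
is carried by $S$ by the preceding paragraph. So $\mu_m$ is carried by
$[m]^{-1}S$, which lies in $S$ by Lemma~\ref{beta}~(1). Since $S$ is closed, it
contains the support of the weak limit $(\deg_LX)\mu_X$ of the $\mu_m$.
\end{proof}

\section{Canonical measures of images and sums}\label{sums}

In each proof of this section, Galois orbits are taken over a finite extension
$K'$ over which all the varieties, homomorphisms and line bundles involved are
defined.

\subsection{Images}

\begin{Lemma}\label{image}
If $X\subset A$ has dense small points and $\phi:A\to A'$ is a homomorphism,
then $\phi_*\mu_X=\mu_{\phi(X)}$. Moreover,
\[
\beta(x)\ge\dim\phi(X)-n(A')\qquad\text{for every }x\in\supp\mu_X.
\]
\end{Lemma}

\begin{proof}
For a continuous function $f$ on $\phi(X)_v$ we have
$\av{f\circ\phi}(x)=\av f(\phi(x))$. Take $x$ of sufficiently small height in a
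sufficiently small dense open subset of $X$. By \S\ref{small} and
Theorem~\ref{equi}, the two sides are then arbitrarily close to
$\int f\circ\phi\,d\mu_X$ and $\int f\,d\mu_{\phi(X)}$ respectively. This proves
the first assertion.

It follows that $\phi$ maps $\supp\mu_X$ into $\supp\mu_{\phi(X)}$. For
$x\in\supp\mu_X$, Lemma~\ref{beta}~(1) and Proposition~\ref{support} give
$\beta(x)\ge\beta(\phi(x))\ge\dim\phi(X)-n(A')$.
\end{proof}

\subsection{Sums}

For a continuous character $\chi:\RR^n/\Lambda\to\CC^\times$, put
\[
c_X(\chi):=\int\chi\circ\valbar\;d\mu_X.
\]
These are the Fourier coefficients of the tropical canonical measure
$\valbar_*\mu_X$.

\begin{Lemma}\label{convolution}
If $X,Y\subset A$ have dense small points, then
$c_{X+Y}(\chi)=c_X(\chi)\,c_Y(\chi)$.
\end{Lemma}

\begin{proof}
The function $f:=\chi\circ\valbar$ has modulus $1$, and $f(x+y)=f(x)f(y)$ on
$A(\Kbar)$. Fix $\eta>0$ and apply Theorem~\ref{equi} to $f$ on $X$, $Y$ and
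$X+Y$. We obtain dense open subsets $U_1$, $U_2$, $U_3$ of these varieties and a
common $\epsilon>0$. The set
\[
W:=\{(x,y)\in U_1\times U_2\mid x+y\in U_3\}
\]
is open and dense in $X\times Y$.

A dense open subset of $X$ or $Y$ contains a Galois-stable one, namely the
intersection of its finitely many conjugates. So we can choose $x\in X(\Kbar)$
of height at most $\epsilon/4$ with $O(x)$ inside the projection of $W$. The
finitely many fibers $W_{x'}$, for $x'\in O(x)$, are dense open subsets of $Y$.
We can therefore choose $y\in Y(\Kbar)$ of height at most $\epsilon/4$ with
$O(y)$ inside all of them. Thus $O(x)\times O(y)\subset W$.

The mean of $f(x'+y')$ over $(x',y')\in O(x)\times O(y)$ is
$\av f(x)\,\av f(y)$, which lies within $2\eta$ of $c_X(\chi)c_Y(\chi)$. On the
other hand, $O(x)\times O(y)$ is a disjoint union of Galois orbits of pairs, and
the mean over the orbit of $(x',y')$ is $\av f(x'+y')$. This lies within $\eta$
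of $c_{X+Y}(\chi)$, because $x'+y'\in U_3$ and
\[
\hat h_L(x'+y')\le2\hat h_L(x')+2\hat h_L(y')\le\epsilon.
\]
Hence $|c_{X+Y}(\chi)-c_X(\chi)c_Y(\chi)|\le3\eta$, and $\eta$ is arbitrary.
\end{proof}

We say that $X$ \emph{generates} $A$ if $A$ is the sum $X+\dots+X$ of $r$ copies
of $X$ for some $r\ge1$.

\begin{Proposition}\label{haar}
If $X$ generates $A$ and has dense small points, then $\valbar_*\mu_X$ is the
Haar probability measure. In particular, $\valbar(\supp\mu_X)=\RR^n/\Lambda$.
\end{Proposition}

\begin{proof}
Let $\chi\ne1$. The group $E(\KK)$ is divisible, being an extension of divisible
groups. Dividing elements of $M$ by integers, we see that every point of the
dense subgroup $\QQ\Lambda/\Lambda$ is the image of a torsion point of $A$. So
there is a torsion point $\tau\in A(\Kbar)$ with
$c_{\{\tau\}}(\chi)=\chi(\valbar(\tau))\ne1$.

Lemma~\ref{convolution}, applied to $A+\{\tau\}=A$, gives $c_A(\chi)=0$. Applied
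to $X+\dots+X=A$, it gives $c_X(\chi)^r=0$. Thus all nontrivial Fourier
coefficients of $\valbar_*\mu_X$ vanish, and it is the Haar measure. The set
$\valbar(\supp\mu_X)$ is compact and has full measure, so it is the whole torus.
\end{proof}

\section{Conclusions}\label{conclusions}

\subsection{Comparison of torus ranks}

\begin{Proposition}\label{rank}
Suppose that $Z$ generates $A$ and has dense small points. If $\phi:A\to A'$ is
a homomorphism with $\dim\phi(Z)=\dim Z$, then $n(A)\le n(A')$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{haar}, there is $z\in\supp\mu_Z$ such that $\valbar(z)$ is
irrational. Lemma~\ref{image} and Lemma~\ref{beta}~(3) give
\[
\dim Z-n(A')\le\beta(z)\le\dim Z-n(A).\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{strong}]
Put $d:=\dim X$ and fix $x_0\in X(\Kbar)$. The iterated sums of $X-x_0$ form an
increasing chain of subvarieties. The chain stabilizes at a subvariety $H$
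closed under addition, which is the abelian subvariety generated by $X-X$. By
Poincar\'e's reducibility theorem, there is a homomorphism $\pi:A\to H$ whose
restriction to $H$ is an isogeny. Then $\pi(X)$ has dimension $d$, generates
$H$, and has dense small points.

We now use Zhang's argument for the difference homomorphism \cite{zhang}. As a
set, $G_X=\bigcap_{x\in X(\Kbar)}(X-x)$. Since $A$ is noetherian, there are
$x_1,\dots,x_N\in X(\Kbar)$, with $N\ge2$, such that
$G_X=\bigcap_i(X-x_i)$. The fiber of $\alpha|_{X^N}$ through $(x_1,\dots,x_N)$
consists of the points $(x_1+a,\dots,x_N+a)$ with $a\in G_X$, so it is finite.
Hence $\alpha(X^N)$, which lies in $H^{N-1}$, has dimension $Nd$.

The subvariety $Z:=\pi(X)^N$ generates $H^N$ and has dense small points. Since
$\pi^{N-1}$ is finite on $H^{N-1}$, the image
$\alpha(Z)=\pi^{N-1}(\alpha(X^N))$ has dimension $Nd=\dim Z$.
Proposition~\ref{rank}, applied to $\alpha:H^N\to H^{N-1}$, gives
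\[
N\,n(H)\le(N-1)\,n(H),
\]
so $n(H)=0$. Finally, take any $x\in\supp\mu_X$. By Lemma~\ref{beta}~(2) and
Lemma~\ref{image},
\[
b(X_v)\ge\beta(x)\ge\dim\pi(X)-n(H)=d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X$ has dense small points. Then so does $X/G_X$, by
\S\ref{small}. Since $X$ is the full preimage of $X/G_X$, no nonzero point of
$A/G_X$ stabilizes $X/G_X$. Theorem~\ref{strong} gives
$b((X/G_X)_v)\ge\dim(X/G_X)$ at every place $v$, contrary to the hypothesis.
\end{proof}

\subsection{Further results}

We also recover the non-density statements behind
\cite[Theorem 5.4 and Corollary 5.6]{yamaki1}, whose original proofs need
Gubler's appendix to that paper.

\begin{Corollary}
Suppose that $X\subset A$ has dense small points and that $\dim(X/G_X)>0$. Then,
at every place $v$, both $b((A/G_X)_v)$ and $b(A_v)$ are greater than
$\dim(X/G_X)$. In particular, $b(A_v)\ge2$.
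\end{Corollary}

\begin{proof}
Let $H\subset A/G_X$ be the abelian subvariety given by Theorem~\ref{strong} for
$X/G_X$, so that $n(H)=0$. The variety $X/G_X$ lies in a translate of $H$, and
it has positive dimension and finite stabilizer. Hence $\dim(X/G_X)<\dim H$.

Let $C$ be either $A$ or $A/G_X$. There is a surjective homomorphism $C\to H$,
and $C$ has dense small points because its torsion points are dense.
Lemma~\ref{beta}~(2) and Lemma~\ref{image} give $b(C_v)\ge\dim H$.
\end{proof}

\end{document}
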